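# When is Hironaka's characteristic polyhedron attained without completion?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hironaka computed the characteristic polyhedron of a singularity using formal coordinates. Cossart, Piltant and Schober showed, under additional hypotheses, that coordinates in the given excellent local ring suffice. We show that this is false in general, and we determine all pairs (residue field, dimension) for which it is true. It fails exactly when the residue field $k$ has characteristic $p>0$, $[k:k^p]\ge p^2$, and the dimension is at least $2p$.

## 1. Introduction

### The problem

A *datum* $(R,J,u)$ consists of an excellent regular local ring $(R,M,k)$, an ideal $0\ne J\subset M$, and a part $u=(u_1,\dots,u_e)$, $e\ge1$, of a regular system of parameters $(u,y_1,\dots,y_r)$. We impose Hironaka's two conditions:

* $u$ is a regular sequence on $R/J$;
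* the tangent cone $C=V(I_C)\subset\mathbb A^r_k$ of $R/(J,u)$ has directrix $\operatorname{Dir}C=0$.

Both hold in the usual situation, where $y$ defines the directrix of $R/J$.

Let $f=(f_1,\dots,f_m)$ be a $(u)$-standard basis of $J$, and let $\nu_i$ be the order of $f_i$ modulo $(u)$. Write each $f_i$ as a finite sum of monomials $u^\alpha y^\beta$ with unit coefficients. Then $\Delta(f;u;y)$ is the convex hull of the sets
$$\frac{\alpha}{\nu_i-|\beta|}+\mathbb R^e_{\ge0},\qquad u^\alpha y^\beta\text{ occurring in }f_i,\quad |\beta|<\nu_i .$$
The *characteristic polyhedron* $\Delta=\Delta(J;u)$ is the intersection of these polyhedra over all $(f,y)$. It is a basic tool in the resolution of excellent surfaces and threefolds [CJS, CP2].

Hironaka [H1, (3.17), (4.5), (4.8)] proved that $\Delta$ is unchanged by completion, and that
$$\Delta=\Delta(\hat f;u;\hat y)\quad\text{for some }(\hat f,\hat y)\text{ in }\hat R. \tag{1}$$
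We say that $\Delta$ is *attained* if such a pair exists in $R$. The problem, raised in [CS] following [CP1], is whether this is always so. As explained in [CP1], algebraic coordinates are needed to follow the polyhedron from point to point.

### Previous results

Cossart and Piltant [CP1] proved attainment when $J$ is principal and $r=1$. Cossart and Schober [CS] proved it in each of these cases:

* $R$ is Henselian (jointly with Piltant);
* a polynomiality condition (Pol) holds;
* the ridge and the directrix of $C$ have the same dimension, for example when $k$ is perfect;
* $\operatorname{char}k=p$ and $\dim R/J\le 2p-2$.

Benito, Bravo and Encinas [BBE, §8] proved for hypersurfaces that the single number $\delta=\min_{v\in\Delta}|v|$ is attained when it is finite. For the whole polyhedron, [CPS] and [BBE] quote the results of [CP1, CS]. To my knowledge the general case has remained open, with no counterexample known.

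### New results

**Theorem A.** *Fix a field $k$ and an integer $d\ge1$. The following are equivalent.*

1. *$\Delta$ is attained for every datum with residue field $k$ and $\dim R/J=d$.*
2. *Either $\operatorname{char}k=0$, or $\operatorname{char}k=p>0$ and at least one of the inequalities $[k:k^p]\le p$, $d\le 2p-1$ holds.*

Rings of mixed characteristic are included. Here is a counterexample of the smallest possible dimension. Take $k=\mathbb F_2(\lambda,\mu)$, $R=k[u,x,y,z,w]_{(u,x,y,z,w)}$, and $J=(f)$, where
$$f=w^2+\lambda\mu(z^2+\mu x^2+\lambda y^2)+x^2y^2(x+y)+u^2xy(\mu x+\lambda y)+u^6xy+(\lambda+\mu)u^8. \tag{2}$$

Imperfect residue fields occur at the non-closed points of every variety in characteristic $p$, so Theorem A also gives a sharp statement over perfect fields.

**Corollary.** *Let $X$ be a subscheme of a smooth variety over a perfect field of characteristic $p$. If $\dim X\le2p+1$, the characteristic polyhedron is attained at every point of $X$, closed or not. This fails for a hypersurface of dimension $2p+2$ over $\mathbb F_p$.*

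The obstruction can be seen on the cone. A closed point of $\mathbb P(C)$ is *near* if the Hilbert–Samuel function does not drop there when the vertex of $C$ is blown up. For $C=V(F)$, this means that $F$ has multiplicity $\deg F$ at the point.

**Theorem B.** *Let $C$ be a cone over $k$ with $\operatorname{Dir}C=0$.*

1. *If $C$ has no near point, then $\Delta$ is attained for every datum with cone $C$.*
2. *If $C$ is a complete intersection and has a near point, then $\Delta$ is not attained for some datum with cone $C$, $e=1$ and $R=k[u,y]_{(u,y)}$.*

There is also an exact criterion for an individual datum. Call $I\subset\{1,\dots,e\}$ *void* if $\Delta$ does not meet the subspace $\{v: v_i=0\text{ for all }i\in I\}$. Fix a pair as in (1), and put $P_I=(\hat y,u_I)\subset\hat R$, where $u_I=(u_i)_{i\in I}$. An ideal of $\hat R$ is *extended* if it is generated by elements of $R$.

**Theorem C.** *$\Delta$ is attained if and only if $P_I$ is extended for every void $I$. In particular, $\Delta$ is attained whenever it meets every coordinate axis.*

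### Method

Our argument has a parallel in [BBE]. There $\delta$ is viewed as a *slope*, the best order of contact between coordinates and the singularity. The slope is raised by successive translations and controlled by finite monomial expansions. A finite slope is reached in the ring itself. An infinite slope produces a formal limit, which must be descended using excellence.

A similar distinction appears here for every supporting hyperplane of $\Delta$. Finite slopes always descend once their centers do (§3). The cuts $u_I=0$ of infinite slope produce the formal centers $P_I$ (§4). Working face by face, and recognizing a center as a Hilbert–Samuel stratum, are ideas from [CP1] and [CS].

The counterexamples (§5) rest on a new observation. A near point allows the formal center to be just one of two analytic branches of an irreducible algebraic curve.

## 2. Preliminaries

In this section we allow $e=0$. Completing a datum, or dividing it by some of the $u_i$, gives a datum with the same cone.

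Every element of $R$ has a finite irredundant expansion in monomials in $(u,y)$ with unit coefficients [CP2, Prop. 2.1]. It lies in a monomial ideal if and only if all its monomials do. Intersections and quotients of monomial ideals are computed on exponents.

Give every $y_j$ a rational weight $c>0$, and give $u_i$ a rational weight $\ell_i\ge0$. Let $\mathcal F^a$ be the ideal generated by the monomials of weight at least $a$, so that $\mathcal F^a=R$ for $a\le0$. With $I=\{i:\ell_i>0\}$, the associated graded ring is
$$\operatorname{gr}R=S[U_I,Y],\qquad S=R/(u_I,y).$$

We call a $(u)$-standard basis simply a *basis*. Since $u$ is regular on $R/J$, a basis is the same as a family $f_i\in J$ whose initial forms $F_i$ modulo $(u)$ minimally generate $I_C$ and are ordered by their degrees $\nu_i$. The equivalence with Hironaka's definition follows by taking all $\ell_i$ large: in one direction use [CJS, Thm. 6.9], as recalled in [CS, §1], and in the other use Lemma 1(a).

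**Lemma 1.** *Let $f$ be a basis with $f_i\in\mathcal F^{c\nu_i}$ for all $i$.*

*(a) $J\cap\mathcal F^a=\sum_i\mathcal F^{a-c\nu_i}f_i$ for all $a$. In particular, the initial ideal $\operatorname{in}J\subset\operatorname{gr}R$ is generated by the $\operatorname{in}f_i$.*

*(b) The graded pieces of $\operatorname{gr}(R/J)$ are free $S$-modules.*

*Proof.* (a) Denote the right side by $N_a$, and induct on $e$. For $e=0$ this is the usual property of standard bases. Let $g\in J\cap\mathcal F^a$. By induction, $g$ is congruent modulo $u_1$ to an element of $N_a$. Since $(J:u_1)=J$ and $(\mathcal F^a:u_1)=\mathcal F^{a-\ell_1}$, we obtain
$$J\cap\mathcal F^a=N_a+u_1(J\cap\mathcal F^{a-\ell_1}).$$
If $\ell_1=0$ or $a\le0$, apply Nakayama's lemma. Otherwise iterate until the index is nonpositive, using $u_1N_{a-\ell_1}\subset N_a$.

(b) Suppose that $\ell_j=0$ and $u_jx=h+g$, with $h\in\mathcal F^a$ and $g\in J$. By (a) modulo $u_j$, we can write $g=g'+u_jg''$ with $g'\in J\cap\mathcal F^a$ and $g''\in J$. Then $u_j(x-g'')\in\mathcal F^a$, so $x\in\mathcal F^a+J$.

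Thus $u_j$ is a nonzerodivisor on $\operatorname{gr}(R/J)$, and the quotient is $\operatorname{gr}(R/(J,u_j))$. By induction, the regular system of parameters $(u_j)_{j\notin I}$ of $S$ is a regular sequence on each nonzero graded piece. These pieces are finite $S$-modules, hence free. ∎

Let $K$ be a field, $\mathfrak c\subset K[Y]$ a homogeneous ideal, and $B$ a $K$-algebra. Let $\operatorname{Rid}_{\mathfrak c}(B)$ be the group of $v\in B^r$ such that translation by $v$ preserves $\mathfrak cB[Y]$. This functor is the *ridge*. It is defined by homogeneous additive polynomials over $K$ [Gi, BHM]. The directrix is zero if and only if $\operatorname{Rid}_{\mathfrak c}(K)=0$.

**Lemma 2.** *(a) If $\operatorname{Rid}_{\mathfrak c}(K)=0$ and $B$ is geometrically reduced over $K$, then $\operatorname{Rid}_{\mathfrak c}(B)=0$.*

*(b) Let $S$ be a regular local ring, and let $\mathfrak c\subset S[Y]$ be homogeneous with $S[Y]/\mathfrak c$ flat over $S$. If the closed fiber has zero directrix, so does the generic fiber.*

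*Proof.* (a) Write $v\in\operatorname{Rid}_{\mathfrak c}(B)$ as $\sum b_jv_j$, with $v_j\in K^r$ and the $b_j\in B$ linearly independent over $K$. For an additive equation $\Psi$ of the ridge, of degree $q$, we have $\sum b_j^q\Psi(v_j)=0$. The $b_j^q$ are linearly independent because $B$ is geometrically reduced. So each $v_j$ lies in $\operatorname{Rid}_{\mathfrak c}(K)=0$.

(b) Passing to $S/(x)$ and $S_{(x)}$ for a regular parameter $x$, we reduce by induction to a discrete valuation ring $S$, with fraction field $K$. A nonzero $v\in\operatorname{Rid}(K)$ can be scaled to lie in $S^r$ and have nonzero reduction. For $G\in\mathfrak c$, flatness gives
$$G(Y+v)\in\mathfrak cK[Y]\cap S[Y]=\mathfrak c .$$
So the reduction of $v$ preserves the closed fiber, a contradiction. ∎

**Lemma 3 (uniqueness of the center).** *Let $f,g$ be bases, and let $(u,y)$ and $(u,z)$ be regular systems of parameters. If $f_i\in(y)^{\nu_i}$ and $g_i\in(z)^{\nu_i}$ for all $i$, then $(y)=(z)$.*

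*Proof.* Otherwise $(z)\not\subset(y)$, since both are primes of height $r$. So there is a largest integer $c\ge1$ with $(z)\subset(y)+(u)^c$. After multiplying $z$ by an invertible matrix, we may assume $z\equiv y \pmod{(u)^c}$.

Give the $u_i$ weight $1$, and the $y_j$ and $z_j$ weight $c$. The two systems define the same filtration. We have $\operatorname{in}z=Y+\sigma$ with $\sigma\in k[U]^r$, and $\sigma\ne0$ by the maximality of $c$. Apply Lemma 1(a) to both bases. It shows that $\operatorname{in}J$ equals both $I_Ck[U,Y]$ and its translate by $\sigma$. This contradicts Lemma 2(a) for $B=k[U]$. ∎

## 3. Descent of finite slopes: proof of Theorem C

If $\mathfrak b\subset\hat R$ is extended, then
$$\mathfrak b=(\mathfrak b\cap R)+M^n\mathfrak b\quad\text{for every }n. \tag{3}$$
By flatness, finite intersections of extended ideals are extended.

**Proposition 4.** *Let $L(v)=\sum\ell_iv_i$ be a nonzero linear form with $\ell_i\in\mathbb Q_{\ge0}$ and $L\ge1$ on $\Delta$. Put $I=\{i:\ell_i>0\}$. For $c>0$ put*
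$$\mathfrak a_c=(u^\alpha:L(\alpha)\ge c),\qquad \mathfrak b_c=(\hat y)+\mathfrak a_c\subset\hat R .$$
*If $P_I$ is extended, then $\mathfrak b_1$ is extended.*

*Proof.* The values of $L$ on $\mathbb N^e$ form a discrete set. For the smallest positive value $c$ we have $\mathfrak b_c=P_I$. It therefore suffices to prove the following: if $c\in(0,1)$ is a value, $c'$ is the next value, and $\mathfrak b_c$ is extended, then $\mathfrak b_{c'}$ is extended.

*Step 1: the filtration is defined over $R$.* By (3), choose $z_j\in R$ with $z_j-\hat y_j\in M\mathfrak b_c$. Then $(u,z)$ is a regular system of parameters, and $\mathfrak b_c=(z)+\mathfrak a_c$ by Nakayama's lemma.

Give $u_i$ weight $\ell_i$, and give $z_j$ and $\hat y_j$ weight $c$. The systems $(u,z)$ and $(u,\hat y)$ define the same filtration on $\hat R$. With $S=R/(u_I,z)$, flatness gives
$$\operatorname{gr}R=S[U_I,Z],\qquad \operatorname{gr}\hat R=\hat S[U_I,Z],\qquad \operatorname{in}(J\hat R)=(\operatorname{in}J)\,\hat S[U_I,Z].$$
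Moreover $\operatorname{in}\hat y=a\cdot(Z-\sigma)$. Here $a\in GL_r(\hat S)$ reduces to the identity over $k$, and $\sigma\in\hat S[U_I]^r$ has weight $c$.

*Step 2: the initial ideal is a translated cone.* A monomial $u^\alpha\hat y^\beta$ of $\hat f_i$ with $|\beta|<\nu_i$ has weight
$$L(\alpha)+c|\beta|\ \ge\ \nu_i-|\beta|+c|\beta|\ >\ c\nu_i .$$
Hence $\hat f_i$ has weight $c\nu_i$, and $\operatorname{in}\hat f_i=\Phi_i(Z-\sigma)$ for a form $\Phi_i$ over $\hat S$ of degree $\nu_i$ that reduces to $F_i$. By Lemma 1(a),
$$(\operatorname{in}J)\,\hat S[U_I,Z]=\big(\Phi_1(Z-\sigma),\dots,\Phi_m(Z-\sigma)\big). \tag{4}$$

Let $\mathfrak c\subset S[Z]$ be the image of $\operatorname{in}J$ under $U_I\mapsto0$. By (4), $\mathfrak c\hat S[Z]=(\Phi_1,\dots,\Phi_m)$, and
$$\operatorname{gr}(\hat R/J\hat R)\cong(\hat S[Z]/\mathfrak c\hat S[Z])[U_I].$$
By Lemma 1(b) and faithful flatness, $S[Z]/\mathfrak c$ is flat over $S$. Its closed fiber is $C$. By Lemma 2(b), its fiber over $K=\operatorname{Frac}S$ has zero directrix.

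*Step 3: the translation descends.* Let $B=(\hat S\otimes_S\hat S)[U_I]$, and let $\sigma_1,\sigma_2\in B^r$ be the two images of $\sigma$. By (4), translating $\mathfrak cB[Z]$ by either of them gives $(\operatorname{in}J)B[Z]$. So translation by $\sigma_1-\sigma_2$ preserves $\mathfrak cB[Z]$.

Since $B$ is flat over $S$, it embeds in $B\otimes_SK$. Since $S$ is excellent, $\hat S\otimes_SK$ is geometrically reduced over $K$, and hence so is $B\otimes_SK$. Lemma 2(a) gives $\sigma_1=\sigma_2$. By faithfully flat descent, $\sigma\in S[U_I]^r$.

Lift $Z-\sigma$ to $z'\in R^r$, and lift $a$ to $\tilde a\in GL_r(\hat R)$. The entries of $\hat y-\tilde az'$ have weight greater than $c$, so they lie in $M\cdot(\hat y)+\mathfrak a_{c'}$. By Nakayama's lemma, $\mathfrak b_{c'}=(z')+\mathfrak a_{c'}$. This ideal is extended. ∎

**Proof of Theorem C.** If $I$ is void, every monomial $u^\alpha \hat y^\beta$ of $\hat f_i$ with $|\beta|<\nu_i$ lies in $(u_I)$. Thus
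$$\hat f_i\in(\hat y)^{\nu_i}+(u_I). \tag{5}$$
If a pair $(g,z)$ in $R$ attains $\Delta$, then likewise $g_i\in(z)^{\nu_i}+(u_I)$. Lemma 3 in $\hat R/(u_I)$ gives $P_I=(z,u_I)\hat R$, which is extended.

Conversely, suppose that $P_I$ is extended for every void $I$. Put $\mathfrak a^{[0]}=(1)$, $\mathfrak a^{[n]}=(u^\alpha:\alpha\in n\Delta)$ for $n\ge1$, and $\mathfrak b=(\hat y)+\mathfrak a^{[1]}$.

The ideal $\mathfrak b$ is extended. If $\Delta=\varnothing$, this holds because $\mathfrak b=P_\varnothing$. Otherwise $\Delta$ is cut out of $\mathbb R^e_{\ge0}$ by finitely many inequalities $L\ge1$ as in Proposition 4. The support of each $L$ is void, and $\mathfrak b$ is the intersection of the corresponding extended ideals $\mathfrak b_1$.

By (3) and Nakayama's lemma, there is a regular system of parameters $(u,z)$ of $R$ with $\mathfrak b=(z)+\mathfrak a^{[1]}$. Convexity gives $\mathfrak a^{[1]}\mathfrak a^{[n]}\subset\mathfrak a^{[n+1]}$. Therefore, in $\hat R$,
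$$\mathcal A_n:=\sum_{j=0}^n(\hat y)^j\mathfrak a^{[n-j]}=\sum_{j=0}^n\mathfrak b^j\mathfrak a^{[n-j]}=\sum_{j=0}^n(z)^j\mathfrak a^{[n-j]} .$$
By (1), $\hat f_i$ lies in the extended ideal $J\hat R\cap\mathcal A_{\nu_i}$. By (3), choose $g_i\in J\cap\mathcal A_{\nu_i}$ with $g_i\equiv\hat f_i \pmod{M^{\nu_i+1}\hat R}$. Then $g$ is a basis. The last expression for $\mathcal A_n$ gives $\Delta(g;u;z)\subset\Delta$, and equality follows from the definition of $\Delta$.

Finally, if $\Delta$ meets every axis, the only void set is $\{1,\dots,e\}$. For this set $P_I=M\hat R$ is extended. ∎

## 4. Infinite slopes and near points

For a local ring $(A,\mathfrak m)$, put $H_A=\sum_n\operatorname{length}(A/\mathfrak m^{n+1})\,t^n$. We compare such series coefficientwise, and use three standard facts (see [CJS]).

* **(i)** $H_A\le H_{A/xA}/(1-t)$ for $x\in\mathfrak m$.
* **(ii)** $H_{A_{\mathfrak q}}/(1-t)^{\dim A/\mathfrak q}\le H_A$ if $A$ is excellent and $\mathfrak q$ is prime (Bennett [Be]).
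* **(iii)** $H_{A'}=H_A/(1-t)^n$ if $A\to A'$ is flat and local, with regular closed fiber of dimension $n$.

Write $H_C$ for the series of $C$ at its vertex, and $H_\xi$ for the series of $\mathbb P(C)$ at a closed point $\xi$. Applying (ii) to the homogeneous prime of $\xi$ gives
$$H_\xi/(1-t)\le H_C. \tag{6}$$
The blow-up of the vertex is a line bundle over $\mathbb P(C)$. So $\xi$ is near exactly when (6) is an equality.

**Proof of Theorem B(1).** By Theorem C, we must show that $P_I$ is extended for each void $I$. Put $A=R/(J,u_I)$, $\mathfrak p=P_I\hat A$ and $s=e-|I|$. By (5), $\mathfrak p$ is prime and $\hat A/\mathfrak p$ is regular of dimension $s$.

Apply Lemma 1 in $\hat R/(u_I)$, with all $\ell_i=0$. It shows that $\operatorname{gr}_{\mathfrak p}\hat A$ has free graded pieces over $\hat A/\mathfrak p$ and has closed fiber $C$. In particular $H_{\hat A_{\mathfrak p}}=H_C$.

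Let $\mathfrak q=\mathfrak p\cap A$ and $n=\dim A/\mathfrak q$. By excellence, $\hat A/\mathfrak q\hat A$ is reduced and equidimensional of dimension $n$. Let $Q$ be any minimal prime of $\mathfrak q\hat A$. The maps $A_{\mathfrak q}\to\hat A_Q$ and $A_{\mathfrak q}\to\hat A_{\mathfrak p}$ have regular closed fibers of dimensions $0$ and $n-s$. By (iii),
$$H_{\hat A_Q}/(1-t)^n=H_C/(1-t)^s .$$

Suppose that $Q\not\supset\mathfrak p$. Let $X'$ be the blow-up of $\operatorname{Spec}\hat A$ along $\mathfrak p$. Its closed fiber is $\mathbb P(C)$, and is locally cut out by $s+1$ equations. By properness, the strict transform of $V(Q)$ contains a closed point $\xi$ of this fiber. By the dimension formula, the strict transform has dimension $n$ at $\xi$. Now (ii), (i) and (6) give
$$\frac{H_C}{(1-t)^s}=\frac{H_{\hat A_Q}}{(1-t)^n}\le H_{\mathcal O_{X',\xi}}\le\frac{H_\xi}{(1-t)^{s+1}}\le\frac{H_C}{(1-t)^s}.$$
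Thus $\xi$ is near, contrary to the hypothesis.

So every minimal prime of the radical ideal $\mathfrak q\hat A$ contains $\mathfrak p$. Hence $\mathfrak p=\mathfrak q\hat A$. Since $P_I$ contains $J$ and $u_I$, it is extended. ∎

Let $\xi\in\mathbb P^{r-1}_k$ be a closed point with homogeneous prime $\mathfrak p_\xi$. Let $\mathcal U\subset k[Y]$ be the graded algebra spanned by the forms whose order at $\mathfrak p_\xi$ equals their degree. We use three published theorems.

* **(iv)** $\mathcal U$ is generated by additive forms, which are linear in characteristic zero [H3].
* **(v)** If $\xi$ is a near point of $C$, then $I_C$ is generated by forms in $\mathcal U$ [H2, Thms. III and IV].
* **(vi)** If $\operatorname{char}k=p$ and $\dim V(\mathcal U_+)\le2p-2$, then $\mathcal U$ is generated by linear forms [Mi].

**Proposition 5.** *Let $\operatorname{Dir}C=0$. Then $C$ has no near point if $\operatorname{char}k=0$. In characteristic $p$, it has no near point if $\dim C\le2p-2$ or $[k:k^p]\le p$.*

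*Proof.* Suppose that $\xi$ is near. It suffices to show that $\mathcal U$ is generated by linear forms. These vanish at $\xi$, so they span a proper subspace, and then (v) contradicts $\operatorname{Dir}C=0$.

If $k$ is perfect, every additive form is a power of a linear form, and (iv) suffices. If $\dim C\le2p-2$, use (vi) and the inclusion $V(\mathcal U_+)\subset C$ given by (v).

Suppose that $[k:k^p]=p$. We use differential operators of $k$, as in Oda's work [Od]. Choose $\lambda\in k\setminus k^p$, and let $\Psi\in\mathcal U$ be additive of degree $q$. Since $1,\lambda,\dots,\lambda^{q-1}$ is a basis of $k$ over $k^q$, we can write $\Psi=\sum_{i<q}\lambda^iL_i^q$ with linear forms $L_i$.

For $j<q$, the $k^q[Y]$-linear Hasse derivative $D_j$, given by $D_j\lambda^i=\binom ij\lambda^{i-j}$, is a differential operator of order at most $j$. As $\Psi$ has order $q$ at $\mathfrak p_\xi$,
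$$D_j\Psi=\sum_{i\ge j}\binom ij\lambda^{i-j}L_i^q\in\mathfrak p_\xi\qquad(0\le j<q).$$
Descending induction gives $L_i\in\mathfrak p_\xi$, hence $L_i\in\mathcal U$, for all $i$. Now apply (iv). ∎

## 5. Counterexamples

**Proof of Theorem B(2).** Let $\xi$ be a near point. By Proposition 5, $k$ is imperfect, hence infinite. By (v), we can choose minimal generators $F_1,\dots,F_m$ of $I_C$ in $\mathcal U$, of degrees $\nu_i$. They form a regular sequence.

*Step 1: two points of maximal multiplicity.* We may assume $Y_1\ne0$ at $\xi$. The point of $\mathbb A^r$ over $\xi$ with $Y_1=1$ has a maximal ideal of the form $\mathfrak n=(Y_1-1,h_2,\dots,h_r)$, and $F_i\in\mathfrak n^{\nu_i}$. Put
$$\varphi_1=Y_1(Y_1-1),\qquad \varphi_j=Y_1h_j+(1-Y_1)Y_j\quad(2\le j\le r).$$
By the Chinese remainder theorem, $(\varphi)=(Y)\cap\mathfrak n$. In particular, the $\varphi_j$ are local coordinates at the origin. Since $(Y)$ and $\mathfrak n$ are comaximal,
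$$F_i\in(Y)^{\nu_i}\cap\mathfrak n^{\nu_i}=(\varphi)^{\nu_i}. \tag{7}$$

*Step 2: an irreducible curve through both points.* Consider
$$V=\{(Y,b):\varphi_j(Y)=b_j\varphi_1(Y),\ 2\le j\le r\}\subset\mathbb A^r\times\mathbb A^{r-1}.$$
Every component of $V$ has dimension at least $r$. The locus $\varphi_1=0$ has dimension $r-1$, and its complement is isomorphic to an open subset of $\mathbb A^r$. So $V$ is an irreducible, generically reduced complete intersection, and is therefore integral.

The projection $V\to\mathbb A^{r-1}$ is smooth along the section $Y=0$. Its generic fiber is thus integral with a smooth rational point, and so is geometrically integral. The same holds for the fibers over a dense open set (EGA IV, 9.7.7). As $k$ is infinite, we can fix $b_2,\dots,b_r\in k$ such that
$$D=k[Y]/(\varphi_j-b_j\varphi_1)_{j\ge2}$$
is a domain. Its local ring at the origin is a discrete valuation ring with uniformizer $\varphi_1$.

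Put $b_1=1$. By Eisenstein's criterion, for every $N\ge1$ the ring
$$T=k[u,Y]/(\varphi_j-b_ju^N)_{j\ge1}=D[u]/(u^N-\varphi_1)$$
is a one-dimensional domain.

*Step 3: the singularity.* By (7), write $F_i=G_i(Y;\varphi)$, where $G_i$ is a polynomial that is homogeneous of degree $\nu_i$ in its second group of variables. Define polynomials $E_i$ by
$$G_i(Y;\varphi-b\varepsilon)=F_i(Y)+\varepsilon E_i(Y,\varepsilon).$$
Choose $N\ge1$ larger than all $\deg_YE_i$, and set
$$f_i=u^{\nu_i}G_i\big(y/u;\ \varphi(y/u)-bu^N\big)=F_i(y)+u^{\nu_i+N}E_i(y/u,u^N). \tag{8}$$
Then $f_i\in k[u,y]$ has initial form $F_i$, and $f_i\equiv F_i(y)\pmod u$.

Let $R=k[u,y]_{(u,y)}$ and $J=(f_1,\dots,f_m)$. The sequence $(u,f_1,\dots,f_m)$ is regular, so $u$ is regular on $R/J$. Hence $(R,J,u)$ is a datum with cone $C$ and basis $f$.

*Step 4: the polyhedron is empty.* By the formal implicit function theorem, there is $\theta\in(uk[[u]])^r$ with $\varphi(\theta)=bu^N$. Put $\hat y=y-u\theta$. By (8), $f_i\in(\hat y)^{\nu_i}k((u))[y]$. So $f_i$, viewed as a polynomial in $\hat y$ over $k[[u]]$, has no terms of degree less than $\nu_i$. Therefore $\Delta=\Delta(f;u;\hat y)=\varnothing$, and $P_\varnothing=(\hat y)$.

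*Step 5: the center is not algebraic.* Suppose that $(\hat y)$ is extended. By (3), after clearing a denominator, it contains a polynomial $z\in k[u,y]$ with $z\equiv y_1\pmod{M^2}$. Write
$$z(u,uY)=u\big(Y_1+u\,\rho(u,Y)\big),\qquad \rho\in k[u,Y].$$
Then $Y_1+u\rho$ lies in the kernel of the map $T\to k[[u]]$ given by $Y\mapsto\theta$. This kernel is prime. It is not maximal, because the image contains $k[u]$. As $T$ is a one-dimensional domain, the kernel is zero.

Thus $Y_1+u\rho=0$ in $T$. But the map $T\to k[Y]/\mathfrak n$ with $u\mapsto0$ sends this element to $1$. This contradiction shows that $P_\varnothing$ is not extended. By Theorem C, $\Delta$ is not attained. ∎

**Proof of Theorem A.** Assume condition 2. Since $\dim C=d-e\le d-1$, Proposition 5 and Theorem B(1) give condition 1.

Now suppose that $[k:k^p]>p$ and $d\ge2p$. Choose $p$-independent elements $\lambda,\mu\in k$. We use the cone of Hironaka [H3] for $p=2$ and of Mizutani [Mi] in general. It is defined in $\mathbb A^{2p}$ by
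$$F=\sum_{i=0}^{p-1}\lambda^{p-1-i}\big(Y_{i1}^p-\mu Y_{i0}^p\big).$$
This form is additive, and its coefficients are linearly independent over $k^p$. So its directrix is zero.

In the chart $Y_{00}=1$, put $s=Y_{10}$ and $t=Y_{01}$. Then
$$F=F\big((Y_{ij}-s^it^j)_{i,j}\big)+(s^p-\lambda)^{p-1}(t^p-\mu).$$
Hence $F$ has multiplicity $p$ at the closed point given by $s^p=\lambda$, $t^p=\mu$, $Y_{ij}=s^it^j$. This point is near.

Theorem B(2) now gives a hypersurface $f\in k[u_1,y]$ of dimension $2p$ whose polyhedron is not attained. For $d>2p$, adjoin variables $u_2,\dots,u_e$, where $e=d-2p+1$. The set $I=\{2,\dots,e\}$ is void, and $P_I$ is not extended because its image modulo $u_I$ is not. Theorem C applies. ∎

**Proof of the Corollary.** Let $\dim X\le2p+1$ and $x\in X$. If $\dim\overline{\{x\}}\le1$, then $[k(x):k(x)^p]\le p$. Otherwise $\dim\mathcal O_{X,x}\le2p-1$. In both cases Theorem A applies.

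For the failure, take the example of dimension $2p$ over $k=\mathbb F_p(\lambda,\mu)$. It is a local ring of a hypersurface in $\mathbb A^{2p+3}_{\mathbb F_p}$. ∎

### Verification of example (2)

The coefficients $1,\lambda\mu,\lambda\mu^2,\lambda^2\mu$ of the initial form are linearly independent over $k^2$. So $(R,(f),u)$ is a datum. Put
$$a=x^2y+\lambda u^2y+u^6,\qquad b=xy^2+\mu u^2x+u^6.$$
Expanding in characteristic $2$ gives
$$u^6f=\lambda\mu u^4(uz+xy)^2+(u^3w+x^2y^2)^2+xy\,ab+u^2(\mu a^2+\lambda b^2). \tag{9}$$

The plane cubic $t(s^2+\lambda)=s(t^2+\mu)$ is integral: substitute $t=\tau s$, divide by $s$, and apply Eisenstein's criterion at $\lambda\tau+\mu$. The function $t(s^2+\lambda)$ is a uniformizer at its origin. So
$$T=k[u,s,t]/\big(t(s^2+\lambda)+u^3,\ s(t^2+\mu)+u^3\big)$$
is a one-dimensional domain. It embeds in $k[[u]]$ through the formal solution $s(u),t(u)$ that vanishes at $u=0$.

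Let $P\subset\hat R$ be the ideal of the smooth formal curve $(x,y,z,w)=u\cdot(s,t,st,s^2t^2)$. It contains $uz+xy$, $u^3w+x^2y^2$, $a$ and $b$. Since $u$ is a nonzerodivisor modulo $P^2$, (9) gives $f\in P^2$. Hence $\Delta=\varnothing$.

If $\Delta$ were attained, Lemma 3 would show that $P$ is extended. Then $P$ would contain a polynomial congruent to $x$ modulo $M^2$. As in Step 5, this would give $s\in uT$. That is false at the point $u=0$, $s^2=\lambda$, $t^2=\mu$. ∎

### Remarks

1. The failure is not confined to empty polyhedra. With $f$ as in the proof of Theorem A, consider $f+u_2^{p+1}$. In the coordinates $\hat y$, its polyhedron has the single vertex $(0,1+1/p)$. This vertex is not integral, hence not solvable, so the polyhedron is characteristic by [H1, (4.8)]. The set $\{2\}$ is void and $P_{\{2\}}$ is not extended. So this nonempty polyhedron is not attained.

2. For (2), the refined Samuel slope of [BBE] is infinite, while every coordinate system in $R$ gives a finite value. So the finiteness hypothesis in their attainment theorem cannot be removed, even for excellent rings.
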